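\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[3D Klein--Gordon--Schr\"odinger system]{\bf An elementary proof of low regularity well-posedness for the 3D Klein--Gordon--Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem that the 3D Klein--Gordon--Schr\"odinger system is locally well-posed in $H^s\times H^\sigma\times H^{\sigma-1}$ for $s>-\frac14$, $\sigma>-\frac12$, $\sigma-2s<\frac32$ and $\sigma-2<s<\sigma+1$. Both nonlinearities are controlled by one trilinear estimate, which follows from the Cauchy--Schwarz inequality and a bound for the volume of the intersection of a spherical shell with a slab. No convolution estimates on submanifolds, angular decompositions or Strichartz estimates are needed.
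\end{abstract}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it Mathematics Subject Classification:} 35Q55, 35L70}

\section{Introduction and main results}

The Klein--Gordon--Schr\"odinger system
\begin{align}
i\partial_t u+\Delta u&=nu, \label{S}\\
\partial_t^2 n+(1-\Delta)n&=|u|^2 \label{KG}
\end{align}
models the Yukawa interaction of a complex nucleon field $u$ with a real meson field $n$. We study it on $\R^3\times[0,T]$ with data
\begin{equation}\label{data}
u(0)=u_0\in H^s(\R^3),\quad n(0)=n_0\in H^\sigma(\R^3),\quad \partial_tn(0)=n_1\in H^{\sigma-1}(\R^3),
\end{equation}
where $n_0$ and $n_1$ are real.

For $s=\sigma=0$, local solutions were constructed by Pecher \cite{P1} from the estimates of Ginibre, Tsutsumi and Velo \cite{GTV}, and global solutions by Colliander, Holmer and Tzirakis \cite{CHT}. Pecher \cite{P} then proved local well-posedness in the range
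\begin{equation}\label{range}
s>-\tfrac14,\qquad \sigma>-\tfrac12,\qquad \sigma-2s<\tfrac32,\qquad \sigma-2<s<\sigma+1 ,
\end{equation}
and showed that the flow map cannot be $C^2$ if $s<-\frac14$, $\sigma<-\frac12$ or $\sigma-2s>\frac32$.

The main input in \cite{P} is a family of trilinear estimates which Bejenaru and Herr \cite{BH} obtained for the Zakharov system, following the two-dimensional work of Bejenaru, Herr, Holmer and Tataru \cite{BHHT}. They are proved by angular decompositions and a convolution estimate for transversal submanifolds, which rests on the nonlinear Brascamp--Lieb inequality of Bennett and Bez \cite{BB}. They are then applied in a case analysis over three frequencies and three modulations. Sanwal's extension \cite{S} of the Zakharov result uses the same estimates. Hu, Tu and Zhou \cite{HTZ} have given a different approach to the Zakharov system, by a div-curl lemma and anisotropic Strichartz estimates. Their three-dimensional theorem concerns $s>0$, $\sigma=s-\frac12$ and other solution spaces.

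Our purpose is to prove the local well-posedness theorem of \cite{P}, in the whole range (\ref{range}), without these tools. The ill-posedness and unconditional uniqueness theorems of \cite{P} are separate results and are not reproved here.

The argument is as follows. Let $\xi_1,\xi_2$ be the two Schr\"odinger frequencies and $N$ the size of the larger one. We restrict the trilinear form to the set where the resonance function is within a bounded distance of a number $m$. Two applications of the Cauchy--Schwarz inequality bound it by the square root of the volume of a spherical shell intersected with a slab. Depending on which function is removed first, the normal of the slab is a difference $\xi_1-\xi_2$ or a sum $\xi_1+\xi_2$. One of these has size $N$ by the parallelogram law, and this gives a gain of $N^{-1/2}$. The gain is uniform in $m$, so the same bound serves for resonant and non-resonant interactions.

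The reduction of a trilinear form to the volume of an intersection is not new. Kinoshita and Schippa \cite[proof of Theorem 4.3]{KS} use this Cauchy--Schwarz argument to prove the nonlinear Loomis--Whitney inequality for three transversal surfaces in $\R^3$; see also Koch and Steinerberger \cite{KoS}. Slicing in the modulation variables and orthogonality of cubes are standard devices, cf. Tao \cite{T}. What we add is the choice between two ways of applying this argument directly to the resonance set, together with a volume bound (Lemma \ref{volume}) which needs no transversality.

Let $A=1-\Delta$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The Bourgain spaces $X^{r,b}$ and $X^{r,b}_\pm$ on $\R^3\times\R$ have the norms
$$
\|f\|_{X^{r,b}}=\|\la\xi\ra^r\la\tau+|\xi|^2\ra^b\widehat f\,\|_{L^2_{\xi\tau}},\qquad
\|f\|_{X^{r,b}_\pm}=\|\la\xi\ra^r\la\tau\pm\la\xi\ra\ra^b\widehat f\,\|_{L^2_{\xi\tau}} .
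$$
Writing $\tau\pm|\xi|$ in place of $\tau\pm\la\xi\ra$, as in \cite{P}, gives an equivalent norm. The spaces $X^{r,b}[0,T]$ and $X^{r,b}_\pm[0,T]$ consist of the restrictions to $[0,T]$, with the quotient norms.

Solutions are understood in the sense of Duhamel's formula. For (\ref{KG}) this formula says that
\begin{equation}\label{n}
n=\tfrac12(n_++n_-),\qquad \partial_tn=\tfrac1{2i}A^{1/2}(n_+-n_-),
\end{equation}
where
\begin{equation}\label{In}
n_\pm(t)=e^{\mp itA^{1/2}}(n_0\pm iA^{-1/2}n_1)\pm i\int_0^te^{\mp i(t-t')A^{1/2}}A^{-1/2}|u(t')|^2\,dt' .
\end{equation}
For (\ref{S}) it then reads
\begin{equation}\label{Iu}
u(t)=e^{it\Delta}u_0-\frac i2\int_0^te^{i(t-t')\Delta}\bigl((n_++n_-)u\bigr)(t')\,dt' .
\end{equation}

\begin{theorem}[Pecher \cite{P}]\label{main}
Assume (\ref{range}), and let $b>\frac12$ be sufficiently close to $\frac12$. For every $R>0$ there is $T=T(R)>0$ such that, whenever
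$$\|u_0\|_{H^s}+\|n_0\|_{H^\sigma}+\|n_1\|_{H^{\sigma-1}}\le R,$$
the problem (\ref{S}), (\ref{KG}), (\ref{data}) has exactly one solution with
\begin{gather*}
u\in X^{s,b}[0,T],\qquad n\in X_+^{\sigma,b}[0,T]+X_-^{\sigma,b}[0,T],\\
\partial_tn\in X_+^{\sigma-1,b}[0,T]+X_-^{\sigma-1,b}[0,T].
\end{gather*}
Moreover
$$(u,n,\partial_tn)\in C^0([0,T],H^s\times H^\sigma\times H^{\sigma-1}),$$
and in all these spaces the solution is a Lipschitz function of the data.
\end{theorem}

The only result we quote in the proof is the standard linear estimate in Bourgain spaces, Lemma \ref{linear}.

We write $|S|$ for the Lebesgue measure of a set $S$, $\chi_S$ for its characteristic function, and $\|\cdot\|$ for the $L^2$-norm. Constants implicit in $\lesssim$ may depend on the exponents, but not on functions, frequencies or $T$.

\section{The estimates for the nonlinearities}

\begin{theorem}\label{tri}
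Let $s_0,s_1,s_2\in\R$ be such that
$$
\kappa:=\min\bigl(s_0+s_1+s_2+\tfrac12,\ s_1+s_2+\tfrac12,\ s_0+s_1+1,\ s_0+s_2+1\bigr)>0 .
$$
Let $0<10\delta<\min(\kappa,1)$ and $\beta=\frac12-\delta$. Then, with $\zeta_j=(\xi_j,\tau_j)$,
$$
\int|\widehat v(\zeta_1-\zeta_2)\,\widehat u_1(\zeta_1)\,\widehat u_2(\zeta_2)|\,d\zeta_1d\zeta_2
\lesssim\|v\|_{X^{s_0,\beta}_\pm}\|u_1\|_{X^{s_1,\beta}}\|u_2\|_{X^{s_2,\beta}} .
$$
\end{theorem}

Fix the sign and put
$$
h(\xi)=\pm\la\xi\ra,\qquad \Phi(\xi_1,\xi_2)=|\xi_1|^2-|\xi_2|^2-h(\xi_1-\xi_2).
$$
The function $h$ is $1$-Lipschitz. For dyadic $K\ge1$ let $D_K=\{\xi\in\R^3:K\le\la\xi\ra<2K\}$. Given dyadic $N_1,N_2\ge1$, we write
$$N=\max(N_1,N_2),\qquad M=\min(N_1,N_2).$$
We partition $\R^3$ by a grid of cubes of side $M/8$, and call the nonempty intersections of these cubes with $D_{N_j}$ the \emph{cells} of $D_{N_j}$. Cells have diameter at most $M/4$, and $D_M$ has $O(1)$ cells.

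We begin with the volume bound.

\begin{lemma}\label{volume}
Let $N\ge1$, let $q\in\R^3$ satisfy $\la q\ra\ge N/2$, and let $\phi,\psi:\R^3\to\R$ be $1$-Lipschitz. Then
$$
S=\bigl\{x\in\R^3:\ |x|\le3N,\ \ \bigl||x|^2-\phi(x)\bigr|\le2,\ \ |q\cdot x-\psi(x)|\le2\bigr\}
$$
satisfies $|S|\le cN^{-1}$ with an absolute constant $c$.
\end{lemma}

\begin{proof}
This is trivial for $N<8$. For $N\ge8$ we have $|q|-1\ge N/4$. Take cylindrical coordinates $(\rho,\theta,z)$ with the $z$-axis in the direction of $q$. Let $x,x'\in S$ have the same angle $\theta$, and put $r=|\rho-\rho'|$, so that $|x-x'|\le r+|z-z'|$. The condition involving $\psi$ gives $|q||z-z'|\le4+r+|z-z'|$, hence
$$|z-z'|\lesssim(1+r)/N .$$
Since $|z+z'|\le6N$, the condition involving $\phi$ now gives
$$
r^2\le|\rho^2-\rho'^2|\le4+r+|z-z'|+|z^2-z'^2|\lesssim1+r .
$$
Thus $r\lesssim1$. So for each $\theta$, the variable $\rho^2$ is confined to an interval of length $O(1)$, and $z$ to an interval of length $O(N^{-1})$. As $dx=\frac12\,d(\rho^2)\,dz\,d\theta$, the lemma follows.
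\end{proof}

The next lemma is the main step.

\begin{lemma}\label{layer}
Let $Q_j$ be a cell of $D_{N_j}$ $(j=1,2)$, let $m\in\R$, and put
$$E=\{(\xi_1,\xi_2)\in Q_1\times Q_2:\ |\Phi(\xi_1,\xi_2)-m|\le2\}.$$
Then for nonnegative $f_0,f_1,f_2\in L^2(\R^3)$, uniformly in $m$,
$$
J:=\int_Ef_0(\xi_1-\xi_2)f_1(\xi_1)f_2(\xi_2)\,d\xi_1d\xi_2\lesssim N^{-1/2}\|f_0\|\|f_1\|\|f_2\| .
$$
\end{lemma}

\begin{proof}
On $Q_1\times Q_2$ we have
$$\la\xi_1-\xi_2\ra^2+\la\xi_1+\xi_2\ra^2=2+2|\xi_1|^2+2|\xi_2|^2\ge2N^2 .$$
At any chosen point, one of the two brackets is therefore at least $N$. Since the cells have diameter at most $N/4$, the same bracket is at least $N/2$ on all of $Q_1\times Q_2$.

\smallskip\noindent
{\bf Case 1:} $\la\xi_1-\xi_2\ra\ge N/2$ on $Q_1\times Q_2$.\\
We apply Cauchy--Schwarz first in $x=\xi_1$ and then in the inner integral:
\begin{align*}
J^2&\le\|f_1\|^2\int\Bigl(\int\chi_E(x,\eta)f_0(x-\eta)f_2(\eta)\,d\eta\Bigr)^2dx\\
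&\le\|f_1\|^2\int\Bigl(\int\chi_E(x,x-\xi)f_0(\xi)^2d\xi\Bigr)\Bigl(\int\chi_E(x,\eta)f_2(\eta)^2d\eta\Bigr)dx\\
&\le\|f_0\|^2\|f_1\|^2\|f_2\|^2\,\sup_{\xi,\eta}|S(\xi,\eta)| ,
\end{align*}
where $S(\xi,\eta)=\{x:(x,\eta)\in E,\ (x,x-\xi)\in E\}$. If this set is nonempty, then $\la\xi\ra\ge N/2$. Its points satisfy $|x|\le2N$ and
$$
\bigl||x|^2-|\eta|^2-h(x-\eta)-m\bigr|\le2,\qquad\bigl|2\xi\cdot x-|\xi|^2-h(\xi)-m\bigr|\le2 .
$$
Lemma \ref{volume} with $q=\xi$, $\phi(x)=|\eta|^2+h(x-\eta)+m$ and the constant function $\psi=\frac12(|\xi|^2+h(\xi)+m)$ gives $|S(\xi,\eta)|\lesssim N^{-1}$.

\smallskip\noindent
{\bf Case 2:} $\la\xi_1+\xi_2\ra\ge N/2$ on $Q_1\times Q_2$.\\
This time we apply Cauchy--Schwarz first in $\xi=\xi_1-\xi_2$:
\begin{align*}
J^2&\le\|f_0\|^2\int\Bigl(\int\chi_E(\eta+\xi,\eta)f_1(\eta+\xi)f_2(\eta)\,d\eta\Bigr)^2d\xi\\
&\le\|f_0\|^2\|f_1\|^2\|f_2\|^2\,\sup_{\eta_1,\eta_2}|S'(\eta_1,\eta_2)| ,
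\end{align*}
where $S'(\eta_1,\eta_2)=\{\xi:(\eta_1,\eta_1-\xi)\in E,\ (\eta_2+\xi,\eta_2)\in E\}$. If this set is nonempty, then $\eta_j\in Q_j$. Hence $q=\eta_1+\eta_2$ and $p=\frac12(\eta_1-\eta_2)$ satisfy $\la q\ra\ge N/2$ and $|p|\le2N$. For $\xi\in S'(\eta_1,\eta_2)$ we have
$$
\bigl|2\eta_1\cdot\xi-|\xi|^2-h(\xi)-m\bigr|\le2,\qquad\bigl|2\eta_2\cdot\xi+|\xi|^2-h(\xi)-m\bigr|\le2 .
$$
Taking half the difference and half the sum, and writing $x=\xi-p$, we obtain
$$
\bigl||x|^2-|p|^2\bigr|\le2,\qquad\bigl|q\cdot x+q\cdot p-h(x+p)-m\bigr|\le2 .
$$
In particular $|x|\le3N$. Lemma \ref{volume} with $\phi=|p|^2$ and $\psi(x)=h(x+p)+m-q\cdot p$ gives $|S'(\eta_1,\eta_2)|\lesssim N^{-1}$.
\end{proof}

It remains to sum over modulations and frequencies. For nonnegative functions $g_0,g_1,g_2\in L^2(\R^3\times\R)$ and $B\subset\R^3\times\R^3$ define
$$
I(B)=\int_B\int_{\R^2}\frac{g_0(\xi_1-\xi_2,\lambda_0)\,g_1(\xi_1,\lambda_1)\,g_2(\xi_2,\lambda_2)}{\la\lambda_0\ra^\beta\la\lambda_1\ra^\beta\la\lambda_2\ra^\beta}\,d\lambda_1d\lambda_2\,d\xi_1d\xi_2 ,
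$$
where $\lambda_0=\lambda_1-\lambda_2-\Phi(\xi_1,\xi_2)$.

\begin{lemma}\label{dyadic}
If $0<10\delta<1$ and $\beta=\frac12-\delta$, then
$$I(D_{N_1}\times D_{N_2})\lesssim M^{1/2}N^{-1+10\delta}\|g_0\|\|g_1\|\|g_2\| .$$
\end{lemma}

\begin{proof}
It suffices to prove this bound for $I(Q_1\times Q_2)$, where $Q_j$ is a cell of $D_{N_j}$. Indeed, $I(Q_1\times Q_2)$ involves $g_0,g_1,g_2$ only at spatial frequencies in $Q_1-Q_2$, $Q_1$, $Q_2$, respectively. One of the two cells has $O(1)$ possible values. When it is fixed and the other varies, the sets $Q_1-Q_2$ have bounded overlap, so we can sum by Cauchy--Schwarz.

For $k\in\Z$ let
$$f_{j,k}(\xi)=\|g_j(\xi,\cdot)\|_{L^2(k,k+1)},\qquad a_j(k)=\|f_{j,k}\|,$$
so that $\|a_j\|_{\ell^2}=\|g_j\|$. Consider the part of $I(Q_1\times Q_2)$ where $\lambda_j\in[k_j,k_j+1)$ for $j=0,1,2$. There
$$|\Phi-m|\le2,\qquad m:=k_1-k_2-k_0 .$$
So this part vanishes unless $m$ belongs to the set $\Lambda$ of integers within distance $2$ of $\Phi(Q_1\times Q_2)$. By Cauchy--Schwarz in $\lambda_1$ and then in $\lambda_2$, the integral of $g_0g_1g_2$ over these $\lambda_1,\lambda_2$ is at most $f_{0,k_0}(\xi_1-\xi_2)f_{1,k_1}(\xi_1)f_{2,k_2}(\xi_2)$. Lemma \ref{layer} therefore yields
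$$
I(Q_1\times Q_2)\lesssim N^{-1/2}\sum_{k_1-k_2-k_0\in\Lambda}\ \prod_{j=0}^2\la k_j\ra^{-\beta}a_j(k_j).
$$
In the terms where $|k_0|$ is the largest of the $|k_j|$ we have $\la m\ra\lesssim\la k_0\ra$. Since $\beta=(\frac12-5\delta)+4\delta$, this implies
$$
\prod_{j=0}^2\la k_j\ra^{-\beta}\lesssim\la m\ra^{-\frac12+5\delta}\la k_1\ra^{-\frac12-\delta}\la k_2\ra^{-\frac12-\delta}.
$$
We sum by Cauchy--Schwarz, first in $k_0$ and then in $k_1$ and $k_2$. The terms where $|k_1|$ or $|k_2|$ is largest are treated in the same way. Thus
$$
I(Q_1\times Q_2)\lesssim N^{-1/2}\,\Gamma^{1/2}\,\|g_0\|\|g_1\|\|g_2\|,\qquad\Gamma:=\sum_{m\in\Lambda}\la m\ra^{-1+10\delta},
$$
and we have to show that $\Gamma\lesssim MN^{-1+20\delta}$.

\smallskip\noindent
{\bf Case 1:} $M\ge N/8$.\\
As $|m|\lesssim N^2$ on $\Lambda$, we get $\Gamma\lesssim N^{20\delta}\sim MN^{-1+20\delta}$.

\smallskip\noindent
{\bf Case 2:} $M\le N/16$.\\
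Now $N\ge16$ and $|\Phi|\ge N^2-4M^2-4N\ge N^2/2$ on $Q_1\times Q_2$, so $\la m\ra\sim N^2$ on $\Lambda$. Moreover $|\nabla\Phi|\lesssim N$ for $|\xi_1|,|\xi_2|\le2N$, and the cells have diameter at most $M/4$. Hence $\Lambda$ has $O(MN)$ elements, and $\Gamma\lesssim MN\cdot N^{-2+20\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Put
\begin{align*}
g_0(\xi,\lambda)&=\la\xi\ra^{s_0}\la\lambda\ra^\beta|\widehat v(\xi,\lambda-h(\xi))|,\\
g_j(\xi,\lambda)&=\la\xi\ra^{s_j}\la\lambda\ra^\beta|\widehat u_j(\xi,\lambda-|\xi|^2)|\qquad(j=1,2).
\end{align*}
The $L^2$-norms of these functions are the three norms in the theorem. We substitute $\lambda_j=\tau_j+|\xi_j|^2$ for $j=1,2$, which turns $\tau_1-\tau_2+h(\xi_1-\xi_2)$ into $\lambda_0$. By Lemma \ref{dyadic}, the region $(\xi_1,\xi_2)\in D_{N_1}\times D_{N_2}$ contributes at most a constant times $WN^{10\delta}\|g_0\|\|g_1\|\|g_2\|$, where
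$$
W=M^{1/2}N^{-1}N_1^{-s_1}N_2^{-s_2}\sup_{D_{N_1}\times D_{N_2}}\la\xi_1-\xi_2\ra^{-s_0}.
$$
If $M\ge N/8$, we use $1\le\la\xi_1-\xi_2\ra\lesssim N$ and get
$$W\lesssim N^{-\frac12-s_1-s_2}\max(1,N^{-s_0})\le N^{-\kappa}.$$
If $M\le N/16$, then $\la\xi_1-\xi_2\ra\sim N$. As $\kappa$ is symmetric in $s_1$ and $s_2$, we may assume $N=N_1$, and then
$$W\lesssim N^{-1-s_0-s_1}M^{\frac12-s_2}\le N^{-1-s_0-s_1}\max(1,N^{\frac12-s_2})\le N^{-\kappa}.$$
Since $10\delta<\kappa$, the sum of $N^{10\delta-\kappa}$ over all dyadic $N_1,N_2$ is finite.
\end{proof}

\begin{Cor}\label{bil}
Assume (\ref{range}). If $\delta>0$ is small enough and $\beta=\frac12-\delta$, then
\begin{align}
\|vu\|_{X^{s,-\beta}}&\lesssim\|v\|_{X_\pm^{\sigma,\beta}}\|u\|_{X^{s,\beta}},\label{b1}\\
\|A^{-1/2}(u_1\overline u_2)\|_{X_\pm^{\sigma,-\beta}}&\lesssim\|u_1\|_{X^{s,\beta}}\|u_2\|_{X^{s,\beta}}.\label{b2}
\end{align}
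The same estimates hold on $[0,T]$, with constants independent of $T$.
\end{Cor}

\begin{proof}
By duality, (\ref{b1}) follows from Theorem \ref{tri} with $(s_0,s_1,s_2)=(\sigma,-s,s)$, for which
$$\kappa=\min\bigl(\sigma+\tfrac12,\ \tfrac12,\ \sigma-s+1,\ \sigma+s+1\bigr).$$
Likewise (\ref{b2}) follows with $(s_0,s_1,s_2)=(1-\sigma,s,s)$, for which
$$\kappa=\min\bigl(2s-\sigma+\tfrac32,\ 2s+\tfrac12,\ s-\sigma+2\bigr).$$
Both numbers are positive by (\ref{range}).

Here the products are defined by convolution of the Fourier transforms, which converges absolutely almost everywhere by Theorem \ref{tri}. Let $P_K$ be the cutoff to spatial frequencies $|\xi|\le K$. By dominated convergence, $vu$ is the limit in $X^{s,-\beta}$ of the ordinary products $P_Kv\cdot P_Ku$ of $L^2$-functions, and similarly for $u_1\overline u_2$. Thus the restriction of a product to $(0,T)$ depends only on the restrictions of its factors. Taking the infimum over extensions gives the estimates on $[0,T]$.
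\end{proof}

This description of the products also shows that $|u|^2$ is real, and that for $n\in X_+^{\sigma,\beta}+X_-^{\sigma,\beta}$ the product $nu$ does not depend on how $n$ is split.

\section{Local well-posedness}

We recall the linear theory; see \cite[Section 2, in particular Lemma 2.1]{GTV}.

\begin{lemma}\label{linear}
Let $(Y^{r,b},U(t))$ be either $(X^{r,b},e^{it\Delta})$ or $(X^{r,b}_\pm,e^{\mp itA^{1/2}})$. Let $r\in\R$, $0<T\le1$, $0<\beta<\frac12$ and $\frac12<b\le1-\beta$. Then $Y^{r,b}[0,T]$ embeds continuously into $C^0([0,T],H^r)$, and
\begin{align*}
\|U(t)f\|_{Y^{r,b}[0,T]}&\lesssim\|f\|_{H^r},\\
\Bigl\|\int_0^tU(t-t')F(t')\,dt'\Bigr\|_{Y^{r,b}[0,T]}&\lesssim T^{1-b-\beta}\|F\|_{Y^{r,-\beta}[0,T]} .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ and $\beta$ from Corollary \ref{bil}. Let $\frac12<b<\frac12+\delta$, so that $\vartheta:=1-b-\beta>0$, and set
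$$Z_T=X^{s,b}[0,T]\times X_+^{\sigma,b}[0,T]\times X_-^{\sigma,b}[0,T].$$
For $w=(u,n_+,n_-)$, the equations (\ref{In}), (\ref{Iu}) have the form
\begin{equation}\label{fix}
w=w^0+\mathcal B(w,w),
\end{equation}
where $w^0$ is the free evolution of the data and $\mathcal B$ is bilinear over $\R$. Lemma \ref{linear} and Corollary \ref{bil} give, for $T\le1$,
$$
\|w^0\|_{Z_T}\le CR,\qquad\|\mathcal B(w,\tilde w)\|_{Z_T}\le CT^\vartheta\|w\|_{Z_T}\|\tilde w\|_{Z_T}.
$$
Choose $T\le1$ with $8C^2RT^\vartheta\le1$. Then the right-hand side of (\ref{fix}) maps the closed ball of radius $2CR$ in $Z_T$ into itself, with Lipschitz constant at most $\frac12$. It has a fixed point, and the fixed points for two sets of data satisfy
$$\|w-\tilde w\|_{Z_T}\le2\|w^0-\tilde w^0\|_{Z_T}.$$
By (\ref{In}) we have $n_-=\overline{n_+}$. Hence (\ref{n}) defines a real $n$, and $(u,n)$ is a solution in the stated spaces which is a Lipschitz function of the data. Continuity in time follows from the embedding in Lemma \ref{linear}.

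For uniqueness, let $(u,n)$ be any solution in the stated spaces. By (\ref{b2}) and Lemma \ref{linear}, the functions $n_\pm$ in (\ref{In}) belong to $X_\pm^{\sigma,b}[0,T]$. So $w=(u,n_+,n_-)$ solves (\ref{fix}) in $Z_T$. Two solutions $w,\tilde w\in Z_T$ of (\ref{fix}), of any size, satisfy for $0<T'\le T$
$$
\|w-\tilde w\|_{Z_{T'}}\le C(T')^\vartheta\bigl(\|w\|_{Z_T}+\|\tilde w\|_{Z_T}\bigr)\|w-\tilde w\|_{Z_{T'}} .
$$
They therefore agree on an interval $[0,T']$ whose length depends only on their norms in $Z_T$. The equations and the norms are invariant under time translation, so finitely many repetitions of this step give $w=\tilde w$ on $[0,T]$.
\end{proof}

\end{document}
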